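\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\tr{\mathop{\rm tr}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}

\begin{document}
\title{Nodal icosahedra and a quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A spherical harmonic of degree three is a real homogeneous cubic $f(x_1,x_2,x_3)$ with zero Laplacian, viewed as a function on the unit sphere $S^2$. Its zeros on $S^2$ form its {\it nodal set}. By an {\it icosahedron} we shall mean the set of twelve vertices of a regular icosahedron inscribed in $S^2$. Hitchin \cite{Hit1} asked how many icosahedra a nodal set can contain. For $x_1x_2x_3$ there are two, for the Legendre polynomial there are none, and for
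\begin{equation}
f(x)=(b,x)\Big((a,x)^2-\frac15(a,a)(x,x)\Big),\qquad (b,a)=0,
\label{exc}
\end{equation}
there are infinitely many. We call a harmonic of the form (\ref{exc}) {\it exceptional}, and rescale $b$ so that its {\it axis} $a$ is a unit vector.

The general answer depends on a sextic invariant. Set
$$M_{ij}=\int_{S^2}f^2(x)\Big(x_ix_j-\frac4{15}\delta_{ij}\Big)dS,\qquad \det(t-M)=t^3+a_1t^2+a_2t+a_3,$$
and
$$J(f)=a_3-a_1a_2.$$

\noindent{\bf Theorem} (Hitchin): {\it For a spherical harmonic $f$ of degree three:
\begin{itemize}
\item the nodal set contains exactly two icosahedra if $J(f)>0$, and none if $J(f)<0$;
\item if $f$ is exceptional with axis $a$, then $J(f)=0$ and the nodal set contains every icosahedron through $a$; for any other $f$ with $J(f)=0$ it contains exactly one icosahedron.
\end{itemize}}

This statement includes a correction. The invariant used in the argument of \cite{Hit1} is characterized there by its restriction to the cubics vanishing on a fixed icosahedron, and it is a positive multiple of our $J$. However, the explicit formula given for it in the arXiv text, $3a_3-4a_1a_2$, is wrong: with that formula the theorem fails for $x_1^3-3x_1x_2^2$. Both points are checked in the Appendix.

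The proof in \cite{Hit1} rests on the Mukai--Umemura threefold, Atiyah's classification of bundles on an elliptic curve, a separate study of singular cubics, and Grothendieck--Riemann--Roch. The only other treatment we know is the sequel \cite{Hit2}, which works over $\C$ and obtains the number two as a Chern number of the same threefold.

The proof below uses none of this. We show that $J$ is, up to a positive factor, the determinant of a quadratic form on $\R^3$, and that an icosahedron in the nodal set makes this form a sum of squares. Conversely, when the form is non-negative, the second derivative test produces an icosahedron. Linear algebra at six points of a conic shows that there are at most two, and the mod $2$ degree supplies the second.

\section{A quadratic form}

Let $H$ be the seven-dimensional space of real harmonic cubics, with the inner product
$$\langle f,g\rangle=\frac7{4\pi}\int_{S^2}fg\,dS.$$
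The rotations about $u\in\R^3$ are generated by the skew-adjoint operator
$$L_uf(x)=(u,x\times\nabla f(x)),$$
which is linear in $u$. To each $f\in H$ we attach the quadratic form
$$Q_f(u)=\|L_uf\|^2-(u,u)\|f\|^2,$$
and we denote its symmetric matrix by $Q_f$ too.

To compute it on a unit vector $u$, take oriented orthonormal coordinates with $u=(0,0,1)$ and put $w=x_1+ix_2$, $z=x_3$, $r^2=(x,x)$. In the usual basis of $H$ we have $f=f_0+f_1+f_2+f_3$, where
\begin{equation}
\begin{aligned}
f_0&=\tfrac12\,c_0\,z(5z^2-3r^2),\qquad & f_1&=\sqrt{\tfrac38}\,(5z^2-r^2)\re(c_1w),\\
f_2&=\tfrac{\sqrt{15}}2\,z\re(c_2w^2), & f_3&=\sqrt{\tfrac58}\,\re(c_3w^3),
\end{aligned}
\label{basis}
\end{equation}
with $c_0\in\R$ and $c_1,c_2,c_3\in\C$. The exceptional harmonics with axis $u$ are those with $f=f_1$.

On each circle of latitude the $f_m$ are mutually orthogonal, and the mean of $f_m^2$ is $|c_m|^2$ times, respectively,
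$$\tfrac14z^2(5z^2-3)^2,\quad \tfrac3{16}(1-z^2)(5z^2-1)^2,\quad \tfrac{15}8z^2(1-z^2)^2,\quad \tfrac5{16}(1-z^2)^3.$$
Each of these polynomials has integral $1/7$ over $[0,1]$. After multiplication by $z^2$ the integrals are $23/315$, $21/315$, $15/315$ and $5/315$. Therefore
\begin{equation}
\|f\|^2=\sum_{m=0}^3|c_m|^2,\qquad \int_{S^2}z^2f^2\,dS=\frac{4\pi}{315}\sum_{m=0}^3(23-2m^2)|c_m|^2.
\label{ints}
\end{equation}
Since $L_u$ multiplies $c_m$ by $im$, we also have
\begin{equation}
Q_f(u)=\sum_{m=0}^3(m^2-1)|c_m|^2=-c_0^2+3|c_2|^2+8|c_3|^2.
\label{Q}
\end{equation}

\begin{prp}\label{sign}
$J(f)=(8\pi/315)^3\det Q_f$. If $f\ne0$, then $J(f)$ is positive, zero or negative according as the least eigenvalue of $Q_f$ is.
\end{prp}
\begin{prf}
We have $\tr M=\frac15\int f^2\,dS=\frac{4\pi}{35}\|f\|^2$. By (\ref{ints}) and (\ref{Q}), for each unit vector $u$,
\begin{equation}
\tr M-(Mu,u)=\int_{S^2}\Big(\frac7{15}-z^2\Big)f^2\,dS=\frac{8\pi}{315}\,Q_f(u).
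\label{MQ}
\end{equation}
So $(8\pi/315)^3\det Q_f$ is the value of $\det(t-M)$ at $t=\tr M=-a_1$, which is $a_3-a_1a_2$.

Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $Q_f$. Summing (\ref{MQ}) over an orthonormal basis gives $\tr Q_f=9\|f\|^2$, while (\ref{Q}) gives $\lambda_3\le8\|f\|^2$. For $f\ne0$ it follows that $\lambda_1+\lambda_2>0$, so $\lambda_2$ and $\lambda_3$ are positive.
\end{prf}

\section{The twelve vertices}

For an icosahedron $I$ and a polynomial $p$, write
$$\mu_I(p)=\sum_{a\in I}p(a).$$
Given a vertex of $I$, we can choose the coordinates $(w,z)$ so that this vertex is $(0,1)$ and $I$ consists of the points
\begin{equation}
\pm(0,1),\qquad \pm\frac1{\sqrt5}(2\zeta^k,1),\qquad \zeta=e^{2\pi i/5},\quad 0\le k\le4.
\label{model}
\end{equation}
In particular $(a,b)^2=1/5$ for vertices $a\ne\pm b$. We need three simple consequences. The second is part of the classical fact that $I$ is a spherical $5$-design \cite{DGS}.

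\begin{lemma}\label{vertices}
\begin{itemize}
\item[\rm(i)] A quadratic form which vanishes on $I$ is zero.
\item[\rm(ii)] For a quartic form $p$, the sum $\mu_I(p)$ does not depend on $I$.
\item[\rm(iii)] For two or three distinct icosahedra, the functionals $\mu_I$ on sextic forms are linearly independent.
\end{itemize}
\end{lemma}
\begin{prf}
(i) Choose a vertex $b_i$ on each of the six axes. The values of the forms $(b_i,x)^2$ at the points $b_j$ make up an invertible matrix, with $1$ on the diagonal and $1/5$ elsewhere. So evaluation at the $b_j$ maps the six-dimensional space of quadratic forms onto $\R^6$, and is injective.

(ii) On each circle of latitude about a vertex, $\sum_{a\in I}(a,x)^4$ is a trigonometric polynomial of degree at most $4$ with period $2\pi/5$, hence constant. The rotations about the vertices generate $SO(3)$, so this function is constant on $S^2$, equal to its value $12/5$ at a vertex. This proves (ii) for fourth powers of linear forms, and these span the quartics.

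(iii) The sextic
$$s_I(x)=\sum_{a\in I}\big((x,x)-(a,x)^2\big)\big((x,x)-5(a,x)^2\big)^2$$
has non-negative terms and vanishes on $I$. If it vanished at some $b\in S^2\setminus I$, then $(x,x)-5(b,x)^2$ would vanish on $I$, contrary to (i). So for distinct icosahedra $I_j$ the matrix $\mu_{I_j}(s_{I_k})$ has zeros on the diagonal and positive entries elsewhere. Such a matrix of size two or three has non-zero determinant.
\end{prf}

Let $V\subset H$ be the space of harmonics vanishing on $I$, let $X=V^\perp$, and let $P$ be the orthogonal projection onto $X$. The rest of the proof depends on the following calculation.

\begin{prp}\label{key}
The space $X$ has dimension $3$, and $PL_uP=0$ for all $u\in\R^3$. For all $v\in V$ and $u\in\R^3$,
\begin{equation}
Q_v(u)=\|PL_uv\|^2=\frac14\,\mu_I\big((L_uv)^2\big).
\label{squares}
\end{equation}
Moreover $V$ contains every exceptional harmonic whose axis is a vertex of $I$.
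\end{prp}
\begin{prf}
The identities are linear or quadratic in $u$. The vertices span $\R^3$, so by Lemma \ref{vertices}(i) we may assume that $u$ is a vertex and use the coordinates (\ref{model}). Replace $c_2,c_3$ in (\ref{basis}) by
$$\alpha=\frac{\sqrt3\,c_2+\sqrt2\,\bar c_3}{\sqrt5},\qquad \beta=\frac{\sqrt2\,c_2-\sqrt3\,\bar c_3}{\sqrt5},$$
so that $\|f\|^2=c_0^2+|\alpha|^2+|c_1|^2+|\beta|^2$. Since $\zeta^3=\bar\zeta^2$, the values of $f$ at the points (\ref{model}) are
$$\pm c_0,\qquad \pm\frac1{\sqrt5}\big(-c_0+2\re(\alpha\zeta^{2k})\big).$$
Their squares add up to $4(c_0^2+|\alpha|^2)$. Hence
$$V=\{c_0=\alpha=0\},\qquad X=\{c_1=\beta=0\},\qquad \mu_I(f^2)=4\|Pf\|^2.$$
This gives the dimension of $X$, the second equality in (\ref{squares}), and the last assertion.

Now $L_u$ multiplies $c_2$ by $2i$ and $\bar c_3$ by $-3i$, so it acts by
$$(c_0,\ \alpha;\ c_1,\ \beta)\longmapsto(0,\ i\sqrt6\,\beta;\ ic_1,\ i\sqrt6\,\alpha-i\beta).$$
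Thus it maps $X$ into $V$, which means that $PL_uP=0$. For $v=(0,0;c_1,\beta)$, both $\|L_uv\|^2-\|v\|^2$ and $\|PL_uv\|^2$ equal $6|\beta|^2$.
\end{prf}

\begin{rmk}
The dimension of $X$, the identity $PL_uP=0$ (the isotropy of $X$) and the assertion about exceptional harmonics are all in \cite{Hit1}. The additional ingredient here is (\ref{squares}).
\end{rmk}

\section{Finding one icosahedron}

\begin{prp}\label{exist}
The nodal set of $f\in H$ contains an icosahedron if and only if $Q_f\ge0$.
\end{prp}
\begin{prf}
Necessity follows from (\ref{squares}). Conversely let $Q_f\ge0$, and fix an icosahedron $I$. Since $SO(3)$ is compact, we may rotate $f$ so that $\|Pf\|$ is as small as possible. Write $f=v+h$ with $v\in V$, $h\in X$, and suppose that $h\ne0$.

For each $u$ the function $\|Pe^{tL_u}f\|^2$ has a minimum at $t=0$. Its first and second derivatives there give
$$\langle h,PL_uf\rangle=0,\qquad \|PL_uf\|^2-\langle L_uh,L_uf\rangle\ge0.$$
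By the first relation, the linear map $u\mapsto PL_uf$ sends $\R^3$ into the plane in $X$ orthogonal to $h$. So there is a unit vector $u$ with $PL_uf=0$. For this $u$, the second relation says that $\langle L_uh,L_uf\rangle\le0$.

By Proposition \ref{key}, $PL_uh=0$. Hence $PL_uv=0$, and (\ref{squares}) gives $\|L_uv\|=\|v\|$. Using $Q_f(u)\ge0$, we obtain
$$\|v\|^2=\|L_uf-L_uh\|^2\ge\|L_uf\|^2\ge\|f\|^2=\|v\|^2+\|h\|^2,$$
a contradiction. So $h=0$ and the rotated harmonic vanishes on $I$.
\end{prf}

\begin{rmk}
The criterion can be read as a Wirtinger inequality: there is an icosahedron in the nodal set exactly when
$$\int_{S^2}\Big(\frac{\partial f}{\partial\varphi}\Big)^2dS\ \ge\ \int_{S^2}f^2\,dS$$
for the longitude $\varphi$ about every axis.
\end{rmk}

\section{The null conic}

To bound the number of icosahedra, we extend $(x,y)$ to a complex bilinear form and use the conic $C$ given by $(x,x)=0$ in the complex projective plane. Polynomials other than $f$ may now have complex coefficients. A quadratic parametrization of $C$ turns ternary forms of degree $d$ into binary forms of degree $2d$. Every such binary form arises in this way, and the kernel consists of the multiples of $(x,x)$.

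\begin{lemma}\label{six}
If $Q_f\ge0$ and $f$ is not exceptional, then the curve $f=0$ meets $C$ transversally in six distinct points.
\end{lemma}
\begin{prf}
The real and imaginary parts of a null vector are orthogonal and of equal length. So any given point of $C$ is $[1,i,0]$ in suitable oriented orthonormal coordinates. It is then the point $t=0$ of the parametrization
$$x_1+ix_2=t^2,\qquad x_1-ix_2=-1,\qquad x_3=t.$$
Substituting in (\ref{basis}), with $2\re(cw^m)=c(x_1+ix_2)^m+\bar c(x_1-ix_2)^m$, we find
$$2f=-\sqrt{\tfrac58}\,\bar c_3+\tfrac{\sqrt{15}}2\,\bar c_2\,t+O(t^2).$$
A multiple zero at $t=0$ would force $c_2=c_3=0$. Then $Q_f\ge0$ and (\ref{Q}) would give $c_0=0$, making $f$ exceptional. So the binary sextic $f|_C$ has six simple zeros.
\end{prf}

\begin{prp}\label{bound}
If $f$ is not exceptional, its nodal set contains at most two icosahedra. If in addition $J(f)=0$, it contains at most one.
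\end{prp}
\begin{prf}
Suppose that $f$ vanishes on two distinct icosahedra $I,I'$. Then $Q_f\ge0$, so Lemma \ref{six} applies. Let $p_1,\dots,p_6\in\C^3$ represent the six points. No three of these points are collinear, since they lie on $C$.

By transversality, $p_j$ and $\nabla f(p_j)$ are independent, so their cross product spans the space of vectors orthogonal to both. This space contains $p_j$, because $(p_j,p_j)=0$ and $(p_j,\nabla f(p_j))=3f(p_j)=0$. Hence there are constants $\kappa_j\ne0$ such that
\begin{equation}
L_uf(p_j)=\kappa_j(u,p_j)\qquad\mbox{for all }u.
\label{kappa}
\end{equation}

Consider the functional $\delta=\mu_I-\mu_{I'}$ on sextic forms, which is non-zero by Lemma \ref{vertices}(iii). If a sextic $s$ vanishes at every $p_j$, then $f|_C$ divides $s|_C$, so $s=fg+(x,x)k$ for a cubic $g$ and a quartic $k$. The first term vanishes on $I\cup I'$, and $\delta$ annihilates the second by Lemma \ref{vertices}(ii). Thus $\delta(s)=0$. It follows that there are weights $\eta_j\in\C$ with
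\begin{equation}
\delta(s)=\sum_{j=1}^6\eta_js(p_j)\qquad\mbox{for every sextic }s.
\label{weights}
\end{equation}

By (\ref{squares}), both $\mu_I$ and $\mu_{I'}$ take the value $4Q_f(u)$ on $(L_uf)^2$, so $\delta((L_uf)^2)=0$ for all $u\in\R^3$. The squares $(u,x)^2$ span the quadratic forms, so (\ref{kappa}) and (\ref{weights}) give
\begin{equation}
\sum_{j=1}^6\eta_j\kappa_j^2\,q(p_j)=0\qquad\mbox{for every quadratic form }q.
\label{system}
\end{equation}
This is a linear system for $\eta$ which does not involve $I$ or $I'$.

{\it A solution of {\rm(\ref{system})} with one entry zero is identically zero.} Indeed, if $\eta_j=0$ and $l\ne j$, take for $q$ a pair of lines through the four points other than $p_j,p_l$. Then $q(p_l)\ne0$, so $\eta_l=0$.

In particular the solutions form a space of dimension at most one. If there were a third icosahedron $I''$ in the nodal set, $\mu_I-\mu_{I''}$ would therefore be a multiple of $\mu_I-\mu_{I'}$, contrary to Lemma \ref{vertices}(iii). This proves the first statement.

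Now suppose that $J(f)=0$. Then $Q_f(u)=0$ for some real $u\ne0$, and by (\ref{squares}) the cubic $L_uf$ vanishes on $I\cup I'$. Choose $j$ with $(u,p_j)\ne0$, and a product $g$ of three linear forms which vanishes at the other five points but not at $p_j$. Then
$$0=\delta(g\,L_uf)=\eta_j\,g(p_j)\,\kappa_j\,(u,p_j).$$
So $\eta_j=0$, all the weights vanish, and $\delta=0$. This contradiction proves the second statement.
\end{prf}

\begin{rmk}
The step leading to (\ref{weights}) is the classical apolarity argument. Tangency to the null conic also appears in \cite{Hit2}, where it detects degenerate complex icosahedra.
\end{rmk}

\section{The second icosahedron}

We use the mod $2$ degree \cite[\S4]{Mil} in the following form. For a smooth map from a compact manifold without boundary to a connected manifold of the same dimension, the fibres over regular values are finite and their cardinalities all have the same parity. Points outside the image count as regular values.

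\begin{prp}\label{even}
If $Q_f$ is positive definite, the nodal set of $f$ contains an even number of icosahedra.
\end{prp}
\begin{prf}
Let $S^6$ be the unit sphere of $H$, and scale $f$ to lie in it. Let $Z$ be the set of pairs $(I,v)$, where $I$ is an icosahedron and $v\in S^6$ vanishes on $I$. For any fixed $I$, the map $(g,v)\mapsto(gI,gv)$ presents $Z$ as the quotient of $SO(3)\times(V\cap S^6)$ by a free action of the finite rotation group of $I$. Since $\dim V=4$, this makes $Z$ a compact six-manifold without boundary. We must count the fibre over $f$ of the projection $Z\rightarrow S^6$.

At a point $(I,f)$ of this fibre, the derivative of the projection is
$$(u,v')\longmapsto v'-L_uf,\qquad u\in\R^3,\quad v'\in V\cap f^\perp.$$
If $v'=L_uf$ then $PL_uf=0$, so $Q_f(u)=0$ by (\ref{squares}), and hence $u=0$ and $v'=0$. Thus $f$ is a regular value.

On the other hand, the Legendre harmonic, with $c_0=1$ and $c_1=c_2=c_3=0$, makes (\ref{Q}) negative. By (\ref{squares}) its fibre is empty. So the fibre over $f$ has even cardinality.
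\end{prf}

\begin{rmk}
This is a real, mod $2$ counterpart of the Chern number calculation in \cite{Hit2}. Topological counts on quotients of $SO(3)$ are a familiar tool for inscribing polyhedra; see for example \cite{HMS}.
\end{rmk}

The Theorem now follows. If $f$ is exceptional with axis $a$ (this includes $f=0$), then it vanishes on every icosahedron through $a$ by Proposition \ref{key}. Hence $Q_f\ge0$. Also $Q_f(a)=0$ by (\ref{Q}), so $J(f)=0$.

If $f$ is not exceptional, Proposition \ref{sign} leaves three cases.
\begin{itemize}
\item If $J(f)<0$, then $Q_f$ has a negative eigenvalue, and there is no icosahedron by Proposition \ref{exist}.
\item If $J(f)=0$, then $Q_f\ge0$. There is an icosahedron by Proposition \ref{exist}, and only one by Proposition \ref{bound}.
\item If $J(f)>0$, then $Q_f$ is positive definite. By Propositions \ref{exist}, \ref{bound} and \ref{even} the number of icosahedra is positive, at most two, and even. So it is two.\hfill$\Box$
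\end{itemize}

\section{Appendix: The formula for $J$}

Here we compare $J$ with the invariant of \cite{Hit1}. Nothing in this section is used in the proof above.

We begin with two examples. From (\ref{MQ}),
$$M=\frac{4\pi}{315}\big(9\|f\|^2\,{\rm Id}-2Q_f\big),\qquad \tr Q_f=9\|f\|^2.$$
For $f=x_1x_2x_3$, tetrahedral symmetry gives $Q_f=3\|f\|^2\,{\rm Id}$. So $M=m\,{\rm Id}$ with $m>0$, and
$$a_3-a_1a_2=8m^3,\qquad 3a_3-4a_1a_2=33m^3.$$
For $f=x_1^3-3x_1x_2^2$, threefold symmetry and (\ref{Q}) give $Q_f=\|f\|^2\,{\rm diag}(\frac12,\frac12,8)$. So $M=m\,{\rm diag}(8,8,-7)$ with $m>0$. Then $(a_1,a_2,a_3)=(-9m,-48m^2,448m^3)$ and
$$a_3-a_1a_2=16m^3,\qquad 3a_3-4a_1a_2=-384m^3.$$

The second nodal set is cut out by three planes meeting along a line at angles of $\pi/3$. The three mirror planes through a threefold axis of an icosahedron are in this position. They contain four vertices each, and hence all twelve. A rotation by $\pi/3$ about the axis gives a second icosahedron in the same planes. So $3a_3-4a_1a_2$ takes both signs on harmonics which vanish on two icosahedra, and neither it nor its negative can serve in the Theorem.

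In \cite[\S\S9--10]{Hit1} the invariant is specified as follows. Take an icosahedron on which $x_1x_2x_3$ vanishes. The five transforms $q_1,\dots,q_5$ of this cubic under the rotation group $A_5$ of the icosahedron span $V$ and have sum zero. So each $v\in V$ is uniquely $\sum y_iq_i$ with $\sum y_i=0$, and $A_5$ permutes the $y_i$. The required invariant is the $SO(3)$-invariant sextic on $H$ whose restriction to $V$ is $\sigma_3^2$, where $\sigma_3$ is the third elementary symmetric function of the $y_i$.

\begin{prp}
This condition determines a unique invariant, and it is a positive multiple of $J=a_3-a_1a_2$.
\end{prp}
\begin{prf}
For $v\in V$, let $d(v)$ be the determinant of the map $u\mapsto PL_uv$ in fixed orthonormal bases of $\R^3$ and $X$. By (\ref{squares}), $\det Q_v=d(v)^2$. The group $A_5$ has no non-trivial one-dimensional representation, so it acts on $\R^3$ and $X$ with determinant one. Hence the cubic $d$ is $A_5$-invariant, and so is a real multiple of $\sigma_3$. It is non-zero by the first example. By Proposition \ref{sign}, $J|_V$ is therefore a positive multiple of $\sigma_3^2$.

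By the Theorem, the rotations of $V$ cover the non-empty open set $\{J>0\}$. So an invariant polynomial on $H$ is determined by its restriction to $V$.
\end{prf}

\end{document}
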